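# Polarization dependence of vortex annihilation in two-dimensional quantum turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive how vortex–antivortex annihilation depends on the vortex number $N$ and the polarization $P$ in a dissipationless point-vortex gas. The vortices are placed at random, with no dipole smaller than $K$ times the annihilation distance. In the dilute limit, the annihilation probability obeys a three-body law for $K<2$, whose coefficient we give in closed form, and a four-body law for $K>2$. The four-body law has two terms. One carries the factor $(1-P^2)^2$ fitted by Cidrim *et al.* The other, proportional to $1-P^4$, is absent from their model and dominates at strong polarization. We also prove a bound valid at all times: apart from an initial transient and a logarithmic factor, the probability grows no faster than $N^{7/2}(1-P^2)\,t$. All results are analytical.

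## I. Introduction

Turbulence in a flat superfluid is a disordered gas of vortices and antivortices. Atomic condensates allow such a gas to be prepared and imaged [1], and the simplest measure of its decay is the vortex number $N=N^++N^-$. Away from boundaries, $N$ falls only through annihilation. An isolated dipole keeps its size, so in the absence of friction other vortices must take part. How many are needed, and of which signs, determines the decay law.

Several laws have been proposed. Early experiments and simulations were fitted with a two-body term [2,3], while Schole *et al.* [4] argued heuristically for a loss rate proportional to $N^4$. Cidrim *et al.* [5] simulated turbulence with adjustable polarization $P=(N^+-N^-)/N$. Besides a term for loss at the edge, they fitted a term proportional to $(N^+N^-)^2$, which contributes

$$
\frac{dN}{dt}=-\frac{\Gamma_2}{8}\,(1-P^2)^2N^4. \tag{1}
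$$

Later work supported a four-body law at zero temperature [6,7], suggested the intermediate exponent $7/2$ [8,9], and found a three-body law when sound is intense [10]. These rate equations remain phenomenological [11]. To our knowledge, neither their exponents nor the polarization factor in Eq. (1) have been rigorously derived from vortex dynamics.

In this work we give such a derivation for point vortices that annihilate at a fixed distance, a standard reduced model [12,13]. We obtain the exact leading term of the annihilation probability at low density. It confirms the power $N^4$ and corrects the polarization factor. We then bound the annihilation probability at arbitrarily long times.

## II. Dipoles and single vortices

We measure lengths in units of the annihilation distance $\xi$ and times in units of $m\xi^2/\hbar$. In the plane, vortices with signs $\sigma_j=\pm1$ obey

$$
\dot z_j=i\sum_{l\ne j}\frac{\sigma_l}{\bar z_j-\bar z_l}. \tag{2}
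$$

A *contact* occurs when an opposite pair reaches distance 1, and $T$ is the time of the first contact. A group of vortices is *under strain $\epsilon$* if it obeys Eq. (2) up to extra velocities whose differences are at most $\epsilon|z_j-z_l|$.

Consider a mixed triple, that is, three vortices not all of one sign. Let $a\le b$ be the distances between opposite signs and $c$ the distance between the like signs. Conservation of energy and angular momentum gives the invariants [14]

$$
\ell=\frac{ab}{c},\qquad \Lambda=a^2+b^2-c^2,
$$

which satisfy

$$
(a^2-\ell^2)(b^2-\ell^2)=\ell^2(\ell^2-\Lambda). \tag{3}
$$

For any three vortices, the sides of the triangle evolve as

$$
\frac{d\,r_{12}^2}{dt}=\pm4\sigma_3\,(\text{area})\,\big(r_{13}^{-2}-r_{23}^{-2}\big). \tag{4}
$$

These orbits are classical, and the change of dipole size along them was studied in Ref. [15]. We need a bound that survives perturbation. Define

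$$
\mu=\sqrt\Lambda\quad\text{if } c\le a,\qquad \mu=\ell\quad\text{otherwise}.
$$

The two expressions agree at $c=a$, so $\mu$ is continuous.

**Lemma.** (i) We have $a/2\le\mu\le2a$. Under strain $\epsilon$, $|d\ln\mu/dt|\le6\epsilon$.

(ii) Let $K>2$, $D$ and $t$ be given. If $\epsilon$ is small enough, a mixed triple that starts with $a>K$ and keeps diameter at most $D$ has no contact up to time $t$.

*Proof.* The triangle inequality gives $a\le\mu\le2a$ when $c\le b$, and $a/2\le\mu\le a$ when $c\ge b$. The strain changes $\ln\ell$ at rate at most $3\epsilon$, and $\Lambda$ at rate at most $2\epsilon(a^2+b^2+c^2)$. When $c\le a$, the latter is at most $12\epsilon\Lambda$. This proves (i).

Suppose that $T\le t$. Then $\mu\le2e^{6\epsilon t}$ on $[0,T]$, and there are three cases.

- If $c\le b$ initially, then $a(0)\le\mu(0)\le2e^{6\epsilon t}$.
- If $c>b$ throughout, then $\mu(T)\le1$, and $a(0)\le2\mu(0)\le2e^{6\epsilon t}$.
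- Otherwise $c>b$ until a first time at which $c=b$. At that time $\Lambda=\ell^2$, so initially $\ell^2-\Lambda=O(\epsilon)$. Equation (3) gives $(a^2-\ell^2)^2=O(\epsilon)$, hence $a(0)\le2+O(\sqrt\epsilon)$.

Each case contradicts $a(0)>K$ for small $\epsilon$. ∎

Thus an encounter with a single vortex can destroy only dipoles smaller than $2\xi$.

## III. Model

We place the vortices in a periodic square of side $L$ and area $A=L^2$, and write $n=N/A$. Any net circulation is balanced by uniform vorticity, as in the bulk of a rotating cloud. Let $G=-\ln|z|+O(|z|^2/A)$ be the periodic Green function, and let $B=-i(\partial_x+i\partial_y)G$. The equations of motion and the conserved energy are

$$
\dot z_j=\sum_{l\ne j}\sigma_lB(z_j-z_l),\qquad H=\sum_{j<l}\sigma_j\sigma_lG(z_j-z_l).
$$

The kernel $B$ is odd, with $|B|\le C/|z|$ and $|\nabla B|\le C/|z|^2$. It differs from $i/\bar z$ by a function whose gradient is $O(1/A)$. Consequently, for $R\ge1$ and $|x-y|\le R$,

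$$
\int|B(x-z)-B(y-z)|\,d^2z\le CR\ln L. \tag{5}
$$

Constants $C$ may depend on $K$, but not on $N^\pm$, $L$ or $t$.

The initial positions are independent and uniform, conditioned on every opposite pair being more than $K>1$ apart. We call such states *admissible*. The conditioning event has probability $Z\ge1-\pi K^2N^+N^-/A$. Until Theorem 4 we assume $N\le L/(2K)$, so that $Z\ge3/4$.

Our main observable is $\Pr(T\le t)$. A rate equation $dN/dt=-2F$ corresponds to $\Pr(T\le t)\simeq Ft$ while this probability is small.

Before time $T$, energy conservation prevents like-sign collisions, so the flow exists and preserves volume. Let $\langle\cdot\rangle$ denote the unconditioned uniform average. For a locally Lipschitz function $\Phi\ge0$ of the positions,

$$
\Pr\big(\Phi\ge1\text{ at some time}\le\min(t,T)\big)\le\mathbb E\,\Phi(0)+Z^{-1}t\,\langle|\dot\Phi|\rangle. \tag{6}
$$

The average may be restricted to configurations at which the motion has not been stopped. This use of Liouville's theorem goes back to Dürr and Pulvirenti [16].

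As a first application, fix $k\le5$ vortices. Let $\Phi$ fall linearly from 1 to 0 as their diameter grows from $R$ to $2R$, where $1\le R\le L/10$. Their mutual velocities contribute $C(R^2/A)^{k-1}R^{-2}$ to $\langle|\dot\Phi|\rangle$. By Eq. (5), the other vortices contribute $C(R^2/A)^{k-1}n\ln L$. Since $n\ln L\le1$,

$$
\Pr\big(\text{their diameter is}\le R\text{ at some time}\le\min(t,T)\big)\le C(1+t)(R^2/A)^{k-1}. \tag{7}
$$

## IV. Results

### A. The polarization law

Consider $p$ labelled vortices and $q$ labelled antivortices in the plane. Let $v_{pq}(t)$ be the volume, modulo translations, of their admissible initial states with $T\le t$. Reflection combined with sign reversal gives $v_{pq}=v_{qp}$.

**Theorem 1.** Fix $K$ and $t$, and let $L\to\infty$ with $N/L\to0$. The numbers $N^\pm$ may be fixed or may grow.

(a) If $1<K<2$, then $v_{21}(t)$ is finite and

$$
A^2\Pr(T\le t)=\tfrac12N^+N^-(N-2)\,v_{21}(t)+o(N^3).
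$$

(b) If $K>2$, then $v_{31}(t)$ and $v_{22}(t)$ are finite and

$$
A^3\Pr(T\le t)=\left[\binom{N^+}{3}N^-+N^+\binom{N^-}{3}\right]v_{31}(t)+\binom{N^+}{2}\binom{N^-}{2}v_{22}(t)+o(N^4).
$$

For large $N$, part (b) reads

$$
\boxed{\;\Pr(T\le t)\simeq\frac{N^4}{A^3}\left[\frac{1-P^4}{48}\,v_{31}(t)+\frac{(1-P^2)^2}{64}\,v_{22}(t)\right].\;} \tag{8}
$$

The second term has the form of Eq. (1). We show in Sec. IV B that the first term does not vanish.

*Proof.* Set $k=3$ in case (a) and $k=4$ in case (b). All motion is considered up to time $\min(t,T)$. The main task is to control the long-range interaction uniformly in $N$.

*Step 1: crowded trajectories.* Let $R=L^{1/10}$. Discard every trajectory on which some $k+1$ vortices reach diameter $R$ or less. By Eq. (7), the discarded probability is

$$
O\big(N^{k+1}R^{2k}/A^k\big)=o\big(N^k/A^{k-1}\big).
$$

On the remaining trajectories, every disc of diameter $R$ contains at most four vortices. Hence, for every point $x$,

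$$
\sum_{|z_l-x|\ge R/4}|z_l-x|^{-2}\le\delta:=CR^{-2}\ln L\longrightarrow0.
$$

*Step 2: isolation.* Let a reference point move with the distant flow,

$$
\dot x=\sum_l\sigma_lh_lB(x-z_l).
$$

Here $h_l$ rises smoothly from 0 to 1 as $|z_l-x|$ grows from $R/4$ to $R/2$. For $|z_j-x|\le R/8$,

$$
\dot z_j-\dot x=\sum_{l\ne j}\sigma_l(1-h_l)B(z_j-z_l)+O(\delta|z_j-x|),
$$

and the sum has at most three nonzero terms.

Take $1\le D\le R/24$. Let $\varphi\ge0$ be a smooth bump of width $D$, supported in $D<|z|<3D$ and equal to 1 on $|z|=2D$. We differentiate $\sum_j\varphi(z_j-x)$ in time. Opposite pairs, and terms with $h_l>0$, contribute $O(1/D)$, because $B$ is bounded for them. For the remaining like pairs we symmetrize, as in Ref. [17]:

$$
[\nabla\varphi(z_j-x)-\nabla\varphi(z_l-x)]\cdot B(z_j-z_l)=O(D^{-2}).
$$

The whole derivative is therefore at most $C(1/D+\delta)$. Suppose that $D\ge D_0(t)$, that $L$ is large, and that the annulus is initially empty. Then the sum stays below 1, so no vortex reaches the circle $|z-x|=2D$.

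Now suppose that a wider annulus $D<|z-x|<D'$ is initially empty, with $6D\le D'\le R/8$. Apply the argument at both of its edges. The inner group stays within $2D$ of $x$, and all other vortices stay beyond $2D'/3$. The inner group is therefore under strain $C(D'^{-2}+\delta)$.

*Step 3: only groups of $k$ vortices contribute.* Under small enough strain, an admissible group of fewer than $k$ vortices has no contact by time $t$. For a pair this follows from $r\ge Ke^{-\epsilon t}$. For a triple it is part (ii) of the Lemma.

Choose $D_0<D_1<\dots<D_k$, independent of $L$, with $D_{j+1}\ge6D_j$. Take each $D_{j+1}$ so large that the strain $2CD_{j+1}^{-2}$ is small enough for groups of diameter $4D_j$.

Suppose that $T\le t$, and put $x(0)$ at the initial position of one member of the contact pair. At most $k-1$ other vortices lie within $R/2$ of it. One of the $k$ annuli between consecutive radii is therefore empty. Its inner group contains the contact pair, so it must have $k$ members. These start with diameter at most $D_*=2D_k$.

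Conversely, take any $k$ vortices that start with diameter at most $D_*$, and put $x(0)$ at one of them. No other vortex starts within $R/2$ of $x(0)$. Step 2 with $D=D_*$ and $D'=R/8$ shows that this group is under strain $O(\delta)$.

The same arguments apply to $k$ vortices in the plane, with $x$ fixed. They show that only states of diameter at most $D_*$ contribute to $v_{pq}(t)$, which is therefore finite. They also show that planar orbits stay bounded until contact, so energy conservation again excludes like-sign collisions.

*Step 4: counting.* Almost every planar state either has no contact on $[0,t]$, or has a transversal first contact before $t$. Indeed, the exceptional orbits reach a contact surface exactly at time $t$, or pass through its tangency set. The tangency set has codimension two, since the radial velocity is analytic and not identically zero.

Among admissible states of diameter at most $D_*$, choose a compact set of each of the two kinds, omitting a total volume less than $\eta$. By continuous dependence, the outcome on these compact sets is unchanged by sufficiently small strain.

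A specified group starts in an admissible set of relative volume $v$ with probability $(1+o(1))\,v/A^{k-1}$, because $N^+N^-/A\to0$. The expected number of pairs of distinct groups, both of diameter at most $D_*$, is $o(N^k/A^{k-1})$. Summing over groups therefore gives upper and lower bounds that differ from the stated formulas by $(C\eta+o(1))N^k/A^{k-1}$. Let $\eta\to0$. ∎

### B. The coefficients

**Theorem 2.**

(a) If $1<K<2$, then $v_{21}(t)/t\to2\Gamma_3$ as $t\to\infty$, where

$$
\Gamma_3=\pi\left[2\ln\frac1{K-1}-\frac{4-K^2}{2}\right]. \tag{9}
$$

(b) For every $K>2$, $v_{31}(t)>0$ for all sufficiently large $t$.

(c) We have $\liminf_{t\to\infty} v_{31}(t)/t>0$ for $2<K<25/9$, and $\liminf_{t\to\infty} v_{22}(t)/t>0$ for $2<K<2+\sqrt2$.

In physical units, part (a) gives the annihilation rate $\Gamma_3(\hbar/m)\xi^2N^+N^-(N-2)/A^2$, with no fitted parameter. Part (b) shows that Eq. (1) has the wrong behaviour at strong polarization. The true leading term vanishes linearly in $1-|P|$, whereas Eq. (1) vanishes quadratically. Part (c) shows that, for $K$ not far above 2, both terms of Eq. (8) describe continuing loss.

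*Proof of (a).* Apart from the null set $\Lambda=\ell^2$, Eq. (3) separates the orbits into three invariant classes: $c<a$, $c>b$, and $a<c<b$.

The first two classes contribute a volume bounded in $t$. If $c<a$, contact requires $a\le\mu\le2$, and also $b\le2a$. If $c>b$, contact requires $\ell\le1$. An admissible state then has $a\le2$ and $Kb<c\le a+b$, so $b$ is bounded.

In the third class, $a<\ell<b$ and $\Lambda>\ell^2$. By Eqs. (3) and (4), a dipole of size $\ell$ arrives from infinity, and $a$ and $b$ both decrease until the triangle is flat. At that point $b=a+c$, so

$$
\Lambda=2ab=\frac{2a^2\ell}{\ell-a}.
$$

The right side increases with $a$. For $\ell>K$, contact therefore occurs exactly when $\ell^2<\Lambda\le2\ell/(\ell-1)$.

At large separation $\Lambda\to2\ell y$, where $y$ is the impact parameter measured from the dipole member opposite in sign to the target. The cross section is thus

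$$
\Sigma(\ell)=\frac1{\ell-1}-\frac\ell2\qquad(\ell<2),
$$

and it is zero for $\ell\ge2$. The dipole has speed $1/\ell$ and size measure $2\pi\ell\,d\ell$, and either like-signed vortex can be the target. The total flux of these orbits is

$$
4\pi\int_K^2\Sigma(\ell)\,d\ell=2\Gamma_3.
$$

Each orbit contributes $(t-\tau)_+$ to $v_{21}(t)$ per unit flux, where $\tau$ is its travel time from $a=K$ to $a=1$. Dominated convergence gives (a). ∎

*Proof of (b).* Gotoda [18] found numerically a family of self-similar collapses with signs $(+,+,+,-)$. We use such a collapse in a form that can be checked by hand.

Measure the three vortex positions $z_j$ from the antivortex. Equation (2) becomes

$$
\dot z_j=i\bar f_j,\qquad f_j=\sum_{l\ne j}\frac{z_j}{z_l(z_j-z_l)}.
$$

Put $S=\sum1/z_j$ and $Y=\sum z_j$. Summing over pairs gives

$$
\sum f_j=2S,\qquad\sum z_jf_j=YS,\qquad\sum f_j/z_j^2=0.
$$

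These equations determine the $f_j$ when $S\ne0$, since their determinant is a nonzero multiple of $S$. Hence $f_j=\lambda\bar z_j$, with $\lambda=2S/\bar Y$, provided that

$$
2\sum|z_j|^2=|Y|^2,\qquad\sum\bar z_j/z_j^2=0. \tag{10}
$$

Take $\alpha=(5-\sqrt{21})/2$ and $z_1=\alpha e^{i\pi/3}$. Let $z_2,z_3$ be the two real roots of $z^2-z+\alpha$. The second condition in Eq. (10) reads $-1/\alpha+1/\alpha=0$. The first reads $2(1-\alpha)^2=1+\alpha+\alpha^2$, which holds because $\alpha^2-5\alpha+1=0$. Moreover,

$$
\operatorname{Im}(SY)=\frac{\sqrt3\,(\alpha-1)}{2\alpha}<0,
$$

so $\operatorname{Im}\lambda<0$. The configuration keeps its shape, and its squared scale factor changes at the constant negative rate $2\operatorname{Im}\lambda$.

A sufficiently enlarged copy is admissible and reaches a transversal contact in finite time. So do all states in a neighbourhood of it. ∎

*Proof of (c).* Consider two pairs of bounded size, with centres separated by a large vector $X$. Let $V\ne0$ be the difference of the self-induced velocities of the centres, and assume that every dipole present is larger than $K$. Then

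$$
\dot X=V+O(|X|^{-1}),\qquad\dot V=O(|X|^{-2}),
$$

and the pair sizes change at relative rate $O(|X|^{-2})$. Suppose that $|X|$ is large and decreasing at some instant. Integrating backwards by a time $s$ gives $|X(-s)|\ge(|X|+|V|s)/4$, and the sizes change by only $O(1/|X|)$. The whole past orbit is therefore admissible.

It suffices to find one such state whose future orbit brings an opposite distance strictly below 1. A small neighbourhood $U$ then has the same properties, with contact by some time $t_0$. For large $s_0$, the backward images of $U$ at times $0,s_0,2s_0,\dots$ are disjoint and have equal volume. This gives the linear lower bound.

For $v_{31}$, first let a dipole meet a vortex of charge 2. Let $a$ be the dipole size. Let $b$ and $c$ be the distances from the double vortex to the negative and positive members of the dipole. The invariants are $ab^2/c^2$ and $a^2+2b^2-2c^2$, to which we give the values $1$ and $729/625$. Then

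$$
c=b\sqrt a,\qquad b^2=\frac{729/625-a^2}{2(1-a)}.
$$

For $a<1$, the only restrictive triangle inequality is $b-c\le a$. It is equivalent to

$$
\frac{a^2(3+\sqrt a)}{1-\sqrt a}\ge\frac{729}{625},
$$

that is, to $a\ge9/25$. By Eq. (4), the dipole arrives from infinity with size 1 and shrinks to $9/25$. Rescale so that its incoming size lies between $K$ and $25/9$.

Now replace the double vortex by two unit vortices a distance $\eta$ apart. Over a fixed time interval, their separation stays $O(\eta)$, while their centre and the dipole deviate from this orbit by $O(\eta^2)$. For small $\eta$ we obtain the required state.

For $v_{22}$, take two coaxial dipoles moving in the same direction [19], with sizes $1\mp\Delta$ and axial separation $X$. Let $\Delta_0>0$ be the value of $\Delta$ at infinite separation. Energy conservation and Eq. (2) give

$$
\Delta^2=\frac{1+\Delta_0^2X^2}{X^2+2-\Delta_0^2},\qquad
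\dot X=\frac{2\Delta}{1-\Delta^2}+\frac{2\Delta}{X^2+\Delta^2}\ge2\Delta_0.
$$

The orbit thus runs from $X=-\infty$ through $X=0$. There the smaller size is less than $1-1/\sqrt2=1/(2+\sqrt2)$. Enlarge the orbit by the factor $2+\sqrt2$ and take $\Delta_0$ small. ∎

### C. Long times

Theorem 1 concerns a fixed time. The next result holds at all times, so it covers dipoles that shrink gradually through many encounters.

**Theorem 3.** Let $K>2$, let $L$ be sufficiently large, and let $N\le L/(2K)$. For every $t>0$,

$$
\Pr(T\le t)\le C\,\frac{N^+N^-}{A}\Big[\,n+t\,(n\ln L)^{3/2}\Big]. \tag{11}
$$

For $1<K\le2$, the same bound holds with the first term in the bracket replaced by 1.

The coefficient of $t$ is proportional to $N^{7/2}(1-P^2)$. It is smaller than a three-body rate by the factor $n^{1/2}(\ln L)^{3/2}$, which tends to zero. The three-body law of Eq. (9) is therefore a transient, limited by the supply of small dipoles present initially.

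*Proof.* The size of a dipole fluctuates in the ambient strain, but its binding energy changes much more slowly. We build $\Phi$ in Eq. (6) from this energy, and switch to $\mu$ during close encounters.

*Step 1: binding energy.* For a pair $p=(i,j)$ with $\sigma_i=1$, $\sigma_j=-1$ and size $r_p$, define

$$
w_{pl}=\sigma_l[G(z_i-z_l)-G(z_j-z_l)],\qquad w_p=\sum_{l\notin p}w_{pl},
$$

$$
\beta_{pl}=|B(z_l-z_i)-B(z_l-z_j)|.
$$

Let $H_p$ be the energy of the system with $p$ deleted, and let $u_{pl}$ be the velocity of vortex $l$ in that system. Then

$$
E_p:=H-H_p=-G(z_i-z_j)+w_p.
$$

The energy $H$ is conserved. Also, $u_{pl}$ is perpendicular to $\nabla_lH_p$ and has the same length. Hence

$$
|\dot E_p|\le\sum_l\beta_{pl}|u_{pl}|,\qquad|\dot z_i-\dot z_j|\le\sum_l\beta_{pl}. \tag{12}
$$

Fix $\kappa>0$ with $2\kappa<\ln2$ and $3\kappa<\ln(K/2)$. Let $F_p$ be $E_p$ with $w_p$ truncated to $[-\kappa,\kappa]$. Choose a constant $\rho\ge10K$ such that $|w_{pl}|\le\kappa/2$ whenever $r_p\le2K$ and the triple $p\cup l$ has diameter at least $\rho$.

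Suppose that these conditions hold for every $l$, and that $r_p\ge1$. If $|w_p|\le\kappa$, then $F_p=E_p$. Otherwise $|w_p-w_{pl}|\ge\kappa/2$ for every $l$, and $F_p$ changes only through $G(z_i-z_j)$. In both cases Eq. (12) gives

$$
|\dot F_p|\le C\sum_l\beta_{pl}\big(|u_{pl}|+|w_p-w_{pl}|\big). \tag{13}
$$

*Step 2: the function $\Phi$.* Let $\chi$ be a Lipschitz step from 1 on $(-\infty,\ln2]$ to 0 on $[\ln K-2\kappa,\infty)$. For large $L$, $\chi(F_p)$ equals 1 when $r_p=1$ and vanishes when $r_p\ge K$.

For a mixed triple $\tau$, let $\theta_\tau$ rise linearly from 0 to 1 as its diameter grows from $\rho$ to $2\rho$. Put

$$
\Phi=\sum_p\chi(F_p)\prod_{l\notin p}\theta_{p\cup l}+\sum_\tau\chi(\ln\mu_\tau)(1-\theta_\tau).
$$

Stop the motion if four vortices, not all of one sign, reach diameter $4\rho$ or less. By Eq. (7), this has probability at most $C(1+t)N^+N^-n^2/A$, which is covered by Eq. (11). Until then, each pair belongs to at most one triple with $\theta_\tau<1$.

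At a contact, any such triple containing the contact pair has $\mu\le2$ by the Lemma. Hence $\Phi\ge1$. Initially the first sum vanishes, so

$$
\mathbb E\,\Phi(0)\le CN^+N^-n/A.
$$

*Step 3: the derivative.* There are three kinds of terms in $\dot\Phi$.

- Terms containing $\dot F_p$ require $r_p<K$, and are bounded by Eq. (13).

- Terms containing $\dot\mu_\tau$ require diameter at most $2\rho$. By the Lemma, they are at most $C\epsilon_\tau$, where
$$
\epsilon_\tau=C\Big(A^{-1}+\sum_{l\notin\tau}\operatorname{dist}(z_l,\tau)^{-2}\Big)
$$
bounds the strain on the triple. Every distance in this sum exceeds $2\rho$.

- Terms containing $\dot\theta_\tau$ require a diameter between $\rho$ and $2\rho$. They vanish unless $\tau=p\cup l$ with $r_p<2K$, and this $p$ is unique. Together they equal $\dot\theta_\tau[\chi(F_p)-\chi(\ln\mu_\tau)]$. Here $\mu_\tau=ab/c$, so
$$
\ln\mu_\tau=-G(z_i-z_j)+w_{pl}+O(1/A).
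$$
Truncation leaves $w_{pl}$ unchanged, and $|\dot\theta_\tau|\le C(1+\epsilon_\tau)$. These terms are therefore at most $C(|w_p-w_{pl}|+\epsilon_\tau)$.

*Step 4: averages.* Fix $z_i,z_j,z_l$ with $r_p\le2K$. Both $u_{pl}$ and $w_p-w_{pl}$ are sums of independent terms of zero mean. The second sum has variance at most $Cn\ln L$. So does the first, after we separate sources within unit distance of $z_l$, whose mean absolute contribution is $O(n)$. Both sums therefore have mean absolute value at most $C(n\ln L)^{1/2}$.

By Eq. (5), averaging $\beta_{pl}$ over $z_l$ gives at most $C\ln L/A$. The average of $\epsilon_\tau$ is at most $Cn\ln L$. A specified pair is close with probability $O(1/A)$, and a specified triple with probability $O(1/A^2)$. Summing,

$$
\langle|\dot\Phi|\rangle\le C\,\frac{N^+N^-}{A}(n\ln L)^{3/2}.
$$

Equation (6) now gives Eq. (11). For $K\le2$, construct $\Phi$ with 3 in place of $K$. The only change is that $\mathbb E\,\Phi(0)\le CN^+N^-/A$. ∎

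Finally, a weaker bound holds at fixed density and through any number of annihilations.

**Theorem 4.** Let $\pi K^2n\le1/2$, and remove each pair at contact. Let $M(t)$ be the number of pairs removed by time $t$. For all $t,y>0$,

$$
\Pr\left[M(t)\ge C\,\frac{N^+N^-}{A}(1+t\,n\ln L)+y\right]\le e^{-y}.
$$

*Proof.* Let $g_k$ be the density, relative to the uniform measure, of the surviving positions when exactly $k$ pairs have been removed. Then $g_0\le1/Z$.

Each $g_k$ is transported by a volume-preserving flow. It gains mass only from the flux of $g_{k-1}$ through the contact surfaces. The radial speed of a pair is at most $\sum_l\beta_{pl}$. By Eq. (5), its integral over the position and orientation of the pair is at most $CN\ln L$, for any positions of the survivors. Thus

$$
\sup g_k(t)\le\nu\int_0^t\sup g_{k-1}(s)\,ds,\qquad\nu=C\,\frac{N^+N^-}{A}\,n\ln L.
$$

It follows that $\Pr(M=k)\le Z^{-1}(\nu t)^k/k!$, and so $\mathbb E\,e^M\le Z^{-1}e^{e\nu t}$. Also,

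$$
Z\ge(1-\pi K^2N^+/A)^{N^-}\ge e^{-2\pi K^2N^+N^-/A}.
$$

Markov's inequality completes the proof. ∎

This excludes a two-body decay law whenever $n\ln L\ll1$, however many vortices there are.

## V. Conclusion

We have derived the density and polarization dependence of annihilation in a dilute, dissipationless point-vortex gas. Dipoles smaller than twice the annihilation distance are destroyed in three-body encounters, at the explicit rate given by Eq. (9). If no such dipoles are present, the leading process involves four vortices and obeys Eq. (8). The term $(N^+N^-)^2$ of Ref. [5] accounts only for groups of two vortices and two antivortices. Groups of three and one add the term $N^+N^-[(N^+)^2+(N^-)^2]$, which dominates when one sign is scarce.

The results have definite limits. They concern point vortices in the bulk, so they do not describe sound or loss at the edge of a trap. Theorem 1 takes the dilute limit at fixed time, and its coefficients depend on the initial exclusion $K$. We have bounded the growth of the four-body coefficients from below, but have not computed them or shown that $v_{31}/t$ and $v_{22}/t$ converge. At arbitrarily long times, our bound on the first annihilation has exponent $7/2$, and we have not proved that the exponent 4 persists there.

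Equation (8) can be tested by imprinting random vortex configurations in a uniform condensate and recording early annihilations as $P$ is varied. Near complete polarization, it predicts a loss linear in the number of minority vortices, whereas Eq. (1) predicts a quadratic one.
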